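\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bbZ}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\title{A Short Construction of Optimal Partitioned Cyclic Difference Packings with Block Size Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\boldmath
A short proof is given that $\bbZ_{3m}$ has an optimal partitioned cyclic difference packing (PCDP) of index three, with $m$ base blocks of size three, for every $m\neq2$. This contains the existence theorem of Chee, Ling, and Yin. One explicit pattern serves for all $m$, and it is verified by sorting its differences into three sets without repeated elements. No auxiliary designs, recursion, or separately constructed small cases are needed.
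\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{frequency-hopping} sequence (FH sequence) tells a transmitter which frequency to use in each time slot. Users who follow different shifts of one sequence collide wherever those shifts agree, so a good sequence agrees with each of its shifts in few positions \cite{LG}. Fuji-Hara {\em et al.} \cite{FMM} recast this requirement as a problem on partitions of a cyclic group. The resulting objects, {\em partitioned cyclic difference packings} (PCDPs), also supply the difference systems of sets that Levenshte{\u\i}n \cite{Lev} used for code synchronization.

Chee, Ling, and Yin \cite[Section VI]{CLY} proved that a $(3m,[3^m],3)$-PCDP exists for every $m\not\equiv8,16\pmod{24}$ other than $m=2$, where none exists. Their proof combines several existence theorems for difference matrices and holey difference matrices with recursive constructions and a list of small designs.

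Recently, Zhang and Cao \cite[Theorem 1.4]{ZC} obtained FH sequences that give these PCDPs for all $m\geq6$, including the two missing residue classes. Their sequences have the additional property that consecutive frequencies are far apart. They take the case $\gcd(m,6)=1$ from earlier work, and give five further constructions, for $m\equiv3\pmod6$, $m\equiv2\pmod4$, and $m\equiv0,4,8\pmod{12}$, each checked against a table of differences.

The contribution of this paper is a much shorter proof of existence for all $m\neq2$. We write down one sequence, from which one symbol is erased when $m$ is odd. Apart from the three differences of that symbol, its differences form six arithmetic progressions, and these pair off into three sets without repeated elements. Hence no difference occurs more than three times.

The ingredients of the sequence have precedents. Nesting pairs about a common center to obtain distinct differences is the classical device of Skolem \cite{Sk}. The sequence of Zhang and Cao for $m\equiv2\pmod4$ \cite[Lemma 3.3]{ZC} is built, as ours is, from two pairs of oppositely directed runs and one interleaved segment. We arrange such pieces so that the verification does not depend on $m$ modulo $3$ or $4$. Our sequence does not have their wide-gap property.

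\section{Mathematical Preliminaries}

We write $[n]=\{1,\ldots,n\}$, with $[0]=\varnothing$, and represent the elements of $\bbZ_n$ by $[n]$. Let $\D$ be a partition of $\bbZ_n$, whose parts are called {\em base blocks}. For nonzero $g\in\bbZ_n$, put
\begin{equation*}
\Phi_\D(g)=\sum_{D\in\D}|(D+g)\cap D|.
\end{equation*}
This counts the ordered pairs $(x,y)$ that lie in a common base block and satisfy $x-y=g$. The {\em index} of $\D$ is $\lambda=\max_{g\neq0}\Phi_\D(g)$. Following \cite{CLY}, we call $\D$ an $(n,K,\lambda)$-PCDP, where $K$ is the multiset of block sizes, and write $K=[3^m]$ for $m$ blocks of size three. A PCDP is {\em optimal} if no partition of $\bbZ_n$ into the same number of blocks has smaller index.

The following count is a special case of the Lempel--Greenberger bound \cite{LG}.

\vskip 10pt
\begin{lemma}\label{lower}
A partition $\D$ of $\bbZ_{3m}$ into at most $m$ blocks has index at least three.
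\end{lemma}

\begin{IEEEproof}
By the Cauchy--Schwarz inequality,
\begin{equation*}
\sum_{g\neq0}\Phi_\D(g)=\sum_{D\in\D}|D|^2-3m\geq6m>2(3m-1).
\end{equation*}
So one of the $3m-1$ terms on the left exceeds two.
\end{IEEEproof}
\vskip 10pt

The {\em distance} between distinct $x,y\in\bbZ_n$ is the integer $d$ with $1\leq d\leq n/2$ and $x-y\equiv\pm d\pmod n$. The {\em distances of $\D$} are the distances of all unordered pairs lying in a common base block, counted with multiplicity.

\vskip 10pt
\begin{lemma}\label{three}
Let $\D$ partition $\bbZ_{3m}$ into triples. Suppose that its distances are all less than $3m/2$ and can be divided into three sets, none with a repeated element. Then $\D$ is an optimal $(3m,[3^m],3)$-PCDP.
\end{lemma}

\begin{IEEEproof}
A pair at distance $d<3m/2$ contributes one to $\Phi_\D(d)$, one to $\Phi_\D(-d)$, and nothing elsewhere, and $d\neq-d$ in $\bbZ_{3m}$. Each distance occurs at most three times, so the index is at most three. Now apply Lemma \ref{lower}.
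\end{IEEEproof}
\vskip 10pt

Section \ref{applications} recalls two applications, which are not needed for the existence proof. That proof is given in Section \ref{existence} and uses only the two lemmas above.

\section{Applications of PCDP}\label{applications}

\subsection{PCDPs and Frequency-Hopping Sequences}

Let $X=(x_j)_{j\in\bbZ_n}$ be a sequence over $m$ frequencies. Its {\em Hamming autocorrelation} at shift $g$ is the number of $j$ with $x_j=x_{j+g}$. If $\D$ groups the positions of $X$ by frequency, this number is $\Phi_\D(g)$; this is the correspondence of \cite{FMM}. By Lemma \ref{lower}, a $(3m,[3^m],3)$-PCDP therefore gives an FH sequence that is {\em optimal}: its largest autocorrelation at a nonzero shift is as small as possible for length $3m$ and $m$ frequencies.

\subsection{PCDPs and Comma-Free Codes}

A {\em difference system of sets} (DSS) of index $\eta$ consists of $m\geq2$ disjoint subsets of $\bbZ_n$ such that every nonzero element occurs at least $\eta$ times as a difference of elements from different subsets. Levenshte{\u\i}n \cite{Lev} built comma-free codes from these systems. He showed that the {\em redundancy} $r$, which is the total size of the subsets, satisfies
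\begin{equation*}
r^2\geq\frac{\eta m(n-1)}{m-1}.
\end{equation*}
As observed in \cite{CLY}, a $(3m,[3^m],3)$-PCDP with $m\geq2$ is a DSS of minimum redundancy. Indeed, $g$ occurs $3m-\Phi_\D(g)$ times between different blocks, so we may take $\eta=3m-3$. The bound then reads $r^2\geq3m(3m-1)$, which forces $r\geq3m$.

\section{The Existence of $(3m,[3^m],3)$-PCDPs}\label{existence}

Throughout this section, $m$ is a positive integer, written as
\begin{equation*}
m=2t-1+\epsilon,\qquad t\geq1,\quad\epsilon\in\{0,1\}.
\end{equation*}

\subsection{Direct Construction}

Concatenate the three words
\begin{equation}\label{word}
\begin{gathered}
a_1a_2\cdots a_t\;a_t\cdots a_2a_1,\\
a_1\,b_{t-1}\,a_2\,b_{t-2}\cdots a_{t-1}\,b_1\,a_t,\\
b_1b_2\cdots b_{t-1}\;c\;b_{t-1}\cdots b_2b_1\;c\,c,
\end{gathered}
\end{equation}
and erase every $c$ if $m$ is odd. The three words have lengths $2t$, $2t-1$, and $2t-2+3\epsilon$. The result is a sequence of length $3m$ in which each of $m$ symbols occurs three times. The positions of $a_i$, $b_i$, and $c$ are, respectively,
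\begin{align*}
A_i&=\{i,\ 2t+1-i,\ 2t-1+2i\}, && i\in[t],\\
B_i&=\{4t-2i,\ 4t-1+i,\ 6t-2+\epsilon-i\}, && i\in[t-1],\\
C&=\{5t-1,\ 6t-1,\ 6t\}, && m\text{ even}.
\end{align*}
These triples form a partition $\D$ of $\bbZ_{3m}$. Each is listed as $\{x,y,z\}$ with $x<y<z$, and its three positive integer differences are as follows.
\begin{equation*}
\begin{array}{c|ccc}
 & y-x & z-y & z-x\\ \hline
A_i & 2t+1-2i & 3i-2 & 2t-1+i\\
B_i & 3i-1 & m-2i & m-1+i\\
C & t & 1 & t+1
\end{array}
\end{equation*}
Collect the differences of the $A_i$ and $B_i$ into
\begin{align*}
R&=\{3i-2:i\in[t]\}\cup\{3i-1:i\in[t-1]\},\\
S&=\{2t+1-2i:i\in[t]\}\cup\{2t-1+i:i\in[t]\},\\
T&=\{m-2i:i\in[t-1]\}\cup\{m-1+i:i\in[t-1]\}.
\end{align*}
None of these three lists repeats an element. The two parts of $R$ lie in different classes modulo $3$. The first part of $S$ lies below $2t$ and the second starts at $2t$. The first part of $T$ lies below $m$ and the second starts at $m$. Moreover,
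\begin{equation}\label{range}
R\subseteq[3t-2],\quad S\subseteq[3t-1],\quad T\subseteq[3t-3+\epsilon].
\end{equation}

\subsection{Piecing Together}

It remains to place one distance when $m$ is odd, and three when $m$ is even.

\subsubsection{The Case $m\equiv1\pmod2$}
\hfill

\vskip 10pt
\begin{proposition}\label{odd}
For odd $m$, the partition $\D$ is an optimal $(3m,[3^m],3)$-PCDP.
\end{proposition}

\begin{IEEEproof}
Here $3m=6t-3$. By (\ref{range}), every difference is at most $3t-2<3m/2$, and so is itself a distance, with the single exception of $3t-1\in S$. This difference gives the distance $3m-(3t-1)=3t-2$, which is not in $T$. Apply Lemma \ref{three} to $R$, $S\setminus\{3t-1\}$, and $T\cup\{3t-2\}$.
\end{IEEEproof}
\vskip 10pt

\subsubsection{The Case $m\equiv0\pmod2$}
\hfill

\vskip 10pt
\begin{proposition}\label{even}
For even $m\geq4$, the partition $\D$ is an optimal $(3m,[3^m],3)$-PCDP.
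\end{proposition}

\begin{IEEEproof}
Here $m=2t$ with $t\geq2$, so the differences of $C$ satisfy $1<t<t+1<2t$. Together with (\ref{range}), this shows that every difference is less than $3t=3m/2$ and is itself a distance. Below $2t$, the set $S$ has only odd elements and $T$ has only even elements. Adjoin the even difference of $C$ to $S$ and its two odd differences to $T$. This creates no repetition, and Lemma \ref{three} applies.
\end{IEEEproof}

\vskip 10pt
\begin{example}
For $m=8$, replace $a_i$, $b_i$, $c$ by $i$, $4+i$, $8$. Then (\ref{word}) becomes
\begin{equation*}
12344321\ \ 1726354\ \ 567876588.
\end{equation*}
The base blocks in $\bbZ_{24}$ are
\begin{gather*}
\{1,8,9\},\ \{2,7,11\},\ \{3,6,13\},\ \{4,5,15\},\\
\{14,16,22\},\ \{12,17,21\},\ \{10,18,20\},\ \{19,23,24\},
\end{gather*}
and their $24$ distances divide into
\begin{align*}
R&=\{1,2,4,5,7,8,10\},\\
S\cup\{4\}&=\{1,3,4,5,7,8,9,10,11\},\\
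T\cup\{1,5\}&=\{1,2,4,5,6,8,9,10\}.
\end{align*}
\end{example}
\vskip 10pt

\subsubsection{Summary}
\hfill

\vskip 10pt
\begin{theorem}\label{main}
Let $m$ be a positive integer. A $(3m,[3^m],3)$-PCDP exists if and only if $m\neq2$, and every such PCDP is optimal.
\end{theorem}

\begin{IEEEproof}
Existence for $m\neq2$ follows from Propositions \ref{odd} and \ref{even}, and optimality from Lemma \ref{lower}. For $m=2$ we repeat the parity argument of \cite[Section IV]{CLY}. If triples $D$ and $E$ partition $\bbZ_6$, then for every $g$,
\begin{equation*}
|(E+g)\cap E|=6-|(D+g)\cup D|=|(D+g)\cap D|.
\end{equation*}
Thus every value of $\Phi_{\{D,E\}}$ is even, and the index is not three.
\end{IEEEproof}
\vskip 10pt

Theorem \ref{main} and Section \ref{applications} give the following consequence.

\vskip 10pt
\begin{corollary}
For every $m\geq3$, the sequence defined by (\ref{word}) is an optimal FH sequence of length $3m$ over $m$ frequencies, and $\D$ is a DSS of index $3m-3$ with minimum redundancy.
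\end{corollary}

\section{Concluding Remarks}

The existence of $(3m,[3^m],3)$-PCDPs has been derived from a single explicit sequence. The proof can be short because a nonzero difference occurs only about twice on average, while three occurrences are allowed. A construction that takes one point of each block from each residue class modulo $3$ gives up this freedom, since it must then cover every nonmultiple of $3$ exactly three times. Working with intervals keeps the freedom, and leaves room for the extra block when $m$ is even. It would be interesting to find equally short constructions for larger block sizes.

\end{document}
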